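# Directed transport at all quantum resonances of a kicked wavepacket: a square-root law for strong kicks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quantum resonances $\hbar=4\pi p/q$ at which a kicked wavepacket, initially homogeneous, can be accelerated. For $q=1,2,4$ no potential does this. At every other resonance a typical smooth potential does, and the force equals the square root of the kick strength times a nonzero function that is almost periodic in the mean-square sense. We find the frequencies of this function and prove that the current reverses infinitely often. The same law is proved for the potential $\sin x+a\sin 2x$ at $\hbar=\pi/2$, for almost every $a$.

## I. Introduction

The long-time motion of the quantum kicked rotor depends on the arithmetic of its effective Planck constant $\hbar$. Typical values lead to localization in momentum [1]. Rational values of $\hbar/4\pi$ are the quantum resonances, where the quasienergies form bands and the energy generally grows quadratically [2]. Guarneri proved, for the sinusoidal kick, that the bands at primitive resonances are not flat [3].

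Spreading need not have a direction. Lundh and Wallin found that an asymmetric potential can supply one, so that a resonant wavepacket starting at rest gains momentum at a constant rate [4]. Lundh expressed this force through Floquet states and showed that it vanishes at $\hbar=\pi$ [5]. He associated the effect with half-integer values of $\hbar/\pi$. For the potential $U(\sin x+a\sin2x)$ at $\hbar=\pi/2$, he observed numerically that the force is nearly periodic in $U$.

Poletti, Carlo and Li found currents and current reversals at other resonances [6]. For $Ua\ll1$, keeping only the first term of a series, they obtained Bessel-function oscillations with envelopes $U^{1/2}$ and $U^{3/2}$. This approximation is the closest antecedent of our result. Kenfack, Gong and Pattanayak found large currents numerically at resonances of very high order, and noted the difficulty of treating these analytically [7]. We know of no earlier proof of which resonances give transport, or of any strong-kick law.

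Here both questions are answered for typical potentials. The force is written as the integral of a fixed one-form along a closed curve that dilates with $U$. The problem then resembles counting lattice points in a growing oval. From that subject we borrow averaging over parameters [8] and mean-square almost periodicity [9,10].

Section II gives the definitions and results. Section III constructs the one-form and decides when it is closed. Section IV treats strong kicks at a general resonance, and Sec. V treats the potential of Ref. [5]. Section VI concludes.

## II. Preliminaries

The evolution over one period, on $2\pi$-periodic wave functions, is

$$\mathcal U=e^{-iV(x)}e^{-i\hbar k^2/2},\qquad k=-i\partial_x,\qquad \hbar=4\pi p/q,$$

with $p,q$ coprime and $V$ smooth, real and periodic. The initial state is $\psi=1/\sqrt{2\pi}$. The force is

$$F[V]=\lim_{t\to\infty}\langle k\rangle_t/t .$$

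For a fixed shape $V$ we write $F(U)=F[UV]$. The sequence $e^{-i\hbar k^2/2}$ has period

$$N=q/2\ \text{ if } 4\mid q,\qquad N=q\ \text{ otherwise}.$$

Thus $N\le2$ exactly when $q\in\{1,2,4\}$.

For functions of $U>0$, put

$$\|f\|^2=\limsup_{T\to\infty}\frac1T\int_0^T|f(U)|^2\,dU .$$

We call $f$ *almost periodic* (in the sense of Besicovitch) if it is a limit in this seminorm of finite sums of exponentials $e^{i\Omega U}$. We say that $V$ obeys the **square-root law** if $F(U)/\sqrt U$ is almost periodic, with mean zero and mean square $\sigma^2>0$.

**Theorem 1.** If $q\in\{1,2,4\}$, then $F[V]=0$ for all $V$. At any other resonance, let $V_0$ be any smooth potential. Then

$$V=V_0+\operatorname{Re}\sum_{n=1}^{N-1}c_ne^{inx}\tag{1}$$

obeys the square-root law for almost every $c\in\mathbb C^{N-1}$. The Fourier series of $F(U)/\sqrt U$ is given by Eq. (8), and $\sigma^2$ by Eq. (10).

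**Theorem 2.** At $\hbar=\pi/2$, the potential $\sin x+a\sin2x$ obeys the square-root law for almost every real $a$.

The vanishing at the simplest resonances is known [4,5], and is included to complete the classification. By Fubini's theorem, Theorem 1 applies to any smooth random Fourier series whose complex coefficients are independent and have densities. Almost surely, that one potential obeys the law at all resonances with $q\notin\{1,2,4\}$ at once.

Below, $C$ denotes constants that may change from line to line.

## III. Floquet states at resonances

### A. The force as a line integral

Let $\zeta=e^{2\pi i/N}$ and

$$\gamma_j(x)=V(x+2\pi j/N),\qquad j\in\mathbb Z_N .$$

As in Refs. [2,5], the values $\psi(x+2\pi j/N)$ evolve among themselves under the matrix $M(\gamma(x))$, where

$$M(\theta)=\operatorname{diag}(e^{-i\theta_j})\,G,\qquad G_{jl}=\frac1N\sum_{k=0}^{N-1}e^{-i\hbar k^2/2}\zeta^{k(j-l)} .$$

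The initial vector is $e=(1,\dots,1)^T/\sqrt N$, and $Ge=e$. If $P_\mu$ are the eigenprojections of $M(\theta)$, the time average of $|(M^te)_j|^2$ is

$$A_j(\theta)=\sum_\mu|(P_\mu e)_j|^2 .$$

Each kick changes $\langle k\rangle$ by $-\langle V'\rangle$. By dominated convergence, the force exists and equals

$$F[V]=-\frac1{2\pi}\int_0^{2\pi}A(\gamma(x))\cdot\gamma'(x)\,dx=-\frac1{2\pi}\oint_\gamma\alpha,\qquad \alpha=\sum_jA_j\,d\theta_j .\tag{2}$$

Up to a sign convention this is the formula of Ref. [5]. The form $\alpha$ depends on the resonance only, and the potential enters through the curve.

We have $0\le A_j\le1$ and $\sum_jA_j=1$. Adding a constant to all $\theta_j$ leaves $A$ unchanged, so $A$ is a function on the quotient torus $\mathbb T$ of dimension $N-1$. Its Fourier series is

$$A(\theta)\sim\hat A(0)+\sum_{m\in\Lambda}\hat A(m)e^{im\cdot\theta},\qquad \Lambda=\Big\{m\in\mathbb Z^N\setminus\{0\}:\ \sum_jm_j=0\Big\}.$$

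For $m\in\Lambda$ the components of $\hat A(m)$ sum to zero. Any cyclic shift or reflection $\Pi$ of the sites preserves $G$ and $e$, so

$$A(\Pi\theta)=\Pi A(\theta),\qquad \hat A(\Pi m)=\Pi\hat A(m).\tag{3}$$

### B. The simple resonances

For $N=1$ we have $\alpha=d\theta_0$. For $N=2$, $A_0$ depends only on $\theta_0-\theta_1$, and $\alpha=d\theta_1+A_0\,d(\theta_0-\theta_1)$. In both cases the integrand in Eq. (2) is the derivative of a periodic function, so $F=0$. This proves the first part of Theorem 1.

### C. All other resonances

Where $M$ has simple eigenvalues $\lambda_\mu$, first-order perturbation theory gives $d\log\lambda_\mu=-i\sum_j(P_\mu)_{jj}\,d\theta_j$. Hence

$$\alpha=i\sum_\mu\beta_\mu\,d\log\lambda_\mu,\qquad \beta_\mu=e^TP_\mu e .\tag{4}$$

The coefficients $A_j=\sum_\mu\beta_\mu(P_\mu)_{jj}$ are rational in the matrix entries and eigenvalues, and symmetric in the eigenvalues. They are therefore rational functions of the $e^{-i\theta_j}$. This lets us test $d\alpha$ at complex $\theta$, where any resonance can be reduced to three sites.

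**Lemma 1.** If $N\ge3$, the spectrum of $M(\theta)$ is simple for generic $\theta$, and $d\alpha\not\equiv0$.

*Proof.* Suppose first that $q\not\equiv2\pmod4$. Completing the square in $G_{jl}$ gives

$$G=gW,\qquad W_{jl}=w^{(j-l)^2},\qquad g\neq0 .$$

For odd $q$, $w=\zeta^{r}$ with $4pr\equiv1\pmod N$. For $4\mid q$, $w=e^{i\pi r/N}$ with $pr\equiv1\pmod{2N}$. In both cases $w^2$ is a primitive $N$th root of unity, so $w^4\ne1$.

Order the sites as $0,-1,1,2,\dots,N-2$. Call their factors $e^{-i\theta_j}$, in this order, $d_1,\dots,d_N$, and put $t_r=d_{r+1}/d_r$. The first $r$ sites always form an interval. The leading principal minor $\Delta_r$ of $W$ is thus a nonzero multiple of a Vandermonde determinant in distinct powers of $w^2$, and $\Delta_r\neq0$.

Let $W_s$ be $W$ with $s$ added to every entry. Then $gW_s=G+gNs\,ee^T$. Since $Ge=e$, the eigenvalues of $g\operatorname{diag}(d)W_s$ satisfy

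$$\partial_s\log\lambda_\mu\big|_{s=0}=gN\beta_\mu .\tag{5}$$

Substitute $\lambda=gd_\mu y$ in the characteristic polynomial and divide by $g^Nd_1\cdots d_\mu d_\mu^{N-\mu}$. The result is a polynomial in $y,t,s$. At $t=0$, $s=0$ it equals $\pm y^{N-\mu}(\Delta_{\mu-1}y-\Delta_\mu)$, with $\Delta_0=1$. The implicit function theorem gives

$$\lambda_\mu=gd_\mu\,y_\mu(t,s),$$

with $y_\mu$ holomorphic and nonzero near the origin. For small nonzero $t_r$ these eigenvalues have distinct moduli, so the spectrum is generically simple.

By Eqs. (4) and (5), the function

$$\mathcal C(t)=d\alpha(t_1\partial_{t_1},\,t_2\partial_{t_2})$$

is holomorphic near $t=0$. We compute its coefficient of $t_1t_2$, and may therefore set $t_r=0$ for $r\ge3$. The $y_\mu$ with $\mu>3$ are then independent of $t_1,t_2$ and do not contribute. The other three come from the block

$$(1+s)\begin{pmatrix}1&X&X\\X&1&Z\\X&Z&1\end{pmatrix},\qquad X=\frac{w+s}{1+s},\quad Z=\frac{w^4+s}{1+s}.$$

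The last column of its inverse is proportional to $(h_1,h_2,1)^T$, where

$$h_1=\frac{X(Z-1)}{1-X^2},\qquad h_2=\frac{X^2-Z}{1-X^2}.$$

Apply first-order perturbation theory to the largest eigenvalue of the three-site matrix, and then to that of its inverse. With $\kappa_1=X^2$, $\kappa_2=-h_2^2$ and $\kappa_3=-h_1^2$, this gives

$$\log y_1=\text{const}+\kappa_1(t_1+t_1t_2)+O(t_1^2),$$

$$\log y_3=\text{const}+\kappa_2t_2+\kappa_3t_1t_2+O(t_2^2).$$

The product $y_1y_2y_3$ is independent of $t$, and so is $\beta_1+\beta_2+\beta_3$. Therefore

$$-i\,d\alpha=d\beta_1\wedge d\log\frac{\lambda_1}{\lambda_2}+d\beta_3\wedge d\log\frac{\lambda_3}{\lambda_2}.$$

Up to constants and terms of second order,

$$\log\frac{\lambda_1}{\lambda_2}=-\log t_1+2\kappa_1t_1+\kappa_2t_2,\qquad \log\frac{\lambda_3}{\lambda_2}=\log t_2+\kappa_1t_1+2\kappa_2t_2 .$$

Write a dot for $\partial_s$ at $s=0$. By Eq. (5), the coefficient of $t_1t_2$ in $\mathcal C$ is $i\Gamma/(gN)$, where

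$$\Gamma=\dot\kappa_1+\dot\kappa_3+\dot\kappa_1\kappa_2-\kappa_1\dot\kappa_2 .$$

At $s=0$ we have $\dot X=1-w$, $\dot Z=1-w^4$, and

$$h_1=-w(1+w^2),\qquad h_2=w^2,\qquad \dot h_1=\dot h_2=-\frac{(1-w)(1+w^2)}{1+w}.$$

Thus $\Gamma=2w(1-w)(1-w^4)+2(w+w^3+w^4)\dot h_1$, which factors as

$$\Gamma(w)=\frac{2w^2(1-w)(1+w^2)(1-2w-2w^2)}{1+w}.\tag{6}$$

The roots $(-1\pm\sqrt3)/2$ of the last factor are off the unit circle, and $w^4\neq1$. Hence $\Gamma\ne0$.

It remains to treat $q=2N'$ with $N'\ge3$ odd. Here

$$e^{-i\hbar k^2/2}=(-1)^ke^{-2\pi ip'k^2/N'},\qquad p'=(p+N')/2,$$

and $p'$ is coprime to $N'$. On the subtorus $\theta_{j+N'}=\theta_j$, the matrix $M$ splits as $M'\oplus(-M')$, where $M'$ belongs to the resonance $p'/N'$. The vector $e$ lies in the first summand. The eigenvalues are generically distinct, by their moduli at small $t$. On this subtorus $\alpha$ restricts to the form of $M'$, which is not closed. ∎

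Level crossings can make $A$ discontinuous. The only control on them that we need is the following. Let $A_L$ be the partial Fourier sum over $|m|\le L$, and put

$$\|B\|_*^2=\sum_{m\in\Lambda}|m|^{1/4}|\hat B(m)|^2 .$$

**Lemma 2.** $\|A-A_L\|_*^2\le CL^{-3/4}$.

*Proof.* On almost every circle in the direction $\theta_l$, the function $A_j$ agrees almost everywhere with a rational function of $\tan(\theta_l/2)$. That function has bounded degree and values in $[0,1]$, so its total variation is uniformly bounded.

A translation by $h$ along $\theta_l$ therefore changes $A$ by at most $C|h|$ in $L^1$ norm, and hence in squared $L^2$ norm. Parseval's identity, averaged over $0<h<1/L$ and summed over $l$, gives $\sum_{|m|>L}|\hat A(m)|^2\le C/L$. Summing over dyadic shells completes the proof. ∎

## IV. Strong kicks

### A. The almost periodic series

For a vector-valued function $B$ on $\mathbb T$, define

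$$F_B(U)=-\frac U{2\pi}\int_0^{2\pi}B(U\gamma(x))\cdot\gamma'(x)\,dx,\tag{7}$$

so that $F=F_A$. A constant $B$ contributes nothing. The Fourier mode $m$ gives an oscillatory integral with phase $U\phi_m$, where

$$\phi_m(x)=\sum_jm_jV(x+2\pi j/N).$$

The leading stationary-phase terms of $F_{A_L}/\sqrt U$ are

$$\Phi_L(U)=-\frac1{\sqrt{2\pi}}\sum_{\substack{m\in\Lambda\\|m|\le L}}\ \sum_{\phi_m'(x)=0}\frac{\hat A(m)\cdot\gamma'(x)}{|\phi_m''(x)|^{1/2}}\ e^{iU\phi_m(x)+\frac{i\pi}4\operatorname{sgn}\phi_m''(x)} .\tag{8}$$

The difficulty is to remove the cutoff. We do so for families of potentials that depend affinely on a parameter $c$ and have two properties.

**(H1)** Almost every parameter has a neighborhood $K$ such that, for $U\ge2$ and every bounded Borel $B$ of mean zero,

$$\int_K|F_B(U)|^2\,dc\le C\,U\log U\,\|B\|_*^2 .$$

**(H2)** For almost every $c$ there is a $C$ such that the following holds for $L\ge2$ and $m,m'\in\Lambda$ with $|m|,|m'|\le L$. We have $|\phi_m'|+|\phi_m''|\ge L^{-C}$ everywhere, and any critical values of $\phi_m$ and $\phi_{m'}$ are either equal or at least $L^{-C}$ apart.

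In both families used below, $(c,x)\mapsto U\gamma(x)\in\mathbb T$ is a submersion almost everywhere, so preimages of null sets are null. It is then enough to prove (H1) for trigonometric polynomials. Indeed, the Fejér means of $B$ are uniformly bounded, do not increase $\|\cdot\|_*$, and converge almost everywhere along a subsequence.

**Lemma 3.** Assume (H1) and (H2), and let $L_n=n^8$. For almost every $c$, $\|F/\sqrt U-\Phi_{L_n}\|\to0$.

*Proof.* Put $f=F/\sqrt U$ and $f_L=F_{A_L}/\sqrt U$. Let $\|\cdot\|_n$ be the root mean square over $2^n\le U\le2^{n+1}$. By (H1) and Lemma 2,

$$\int_K\|f-f_L\|_n^2\,dc\le Cn\,L^{-3/4}.$$

For $L=L_n$ or $L_{n+1}$ this is $O(n^{-5})$. By the Cauchy–Schwarz inequality, for almost every $c$,

$$\sum_n\big(\|f-f_{L_n}\|_n+\|f-f_{L_{n+1}}\|_n\big)<\infty .\tag{9}$$

Fix such a $c$ satisfying (H2). Each derivative of $\phi_m$ is $O(L)$, so its critical points are at least $L^{-C}$ apart. Apply stationary phase [11] on intervals of length $L^{-C}$ around them, and integrate by parts elsewhere. All constants are polynomial in $L$, so

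$$f_L=\Phi_L+O(L^CU^{-1/2}).$$

For $L<L'$, the sum $\Phi_{L'}-\Phi_L$ has polynomially many terms, each of polynomial size in $L'$. Integrating the cross terms with the spacing bound in (H2) gives

$$\|\Phi_{L'}-\Phi_L\|_n^2=\|\Phi_{L'}-\Phi_L\|^2+O(L'^{\,C}2^{-n}).$$

For $L'\le L_{n+1}$, both errors are exponentially small in $n$. Equation (9) therefore implies $\sum_n\|\Phi_{L_{n+1}}-\Phi_{L_n}\|<\infty$. For fixed $l$, the same estimates give

$$\limsup_{n\to\infty}\|f-\Phi_{L_l}\|_n\le\sum_{j\ge l}\|\Phi_{L_{j+1}}-\Phi_{L_j}\| .$$

The right side tends to zero as $l\to\infty$. Splitting $[1,T]$ into dyadic intervals proves the lemma. ∎

### B. Proof of Theorem 1

Let $N\ge3$ and take the family (1). Put $\hat m(n)=\sum_jm_j\zeta^{nj}$. Then

$$\phi_m(x)=\phi_m(x)\big|_{c=0}+\operatorname{Re}(c\cdot\ell_{m,x}),\qquad \ell_{m,x}=\big(\hat m(n)e^{inx}\big)_{n=1}^{N-1}.$$

Let $(S^rm)_j=m_{j-r}$. We call the $N$ pairs $(S^rm,\,x-2\pi r/N)$ *equivalent*. By Eq. (3), equivalent pairs give equal terms in Eq. (8).

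**Lemma 4.** There is a $\delta_0>0$ with the following property. If $m,m'\in\Lambda$ and $\delta=|\ell_{m,x}-\ell_{m',x'}|\le\delta_0$, then for some $r$ we have $m'=S^rm$ and $|x-x'-2\pi r/N|\le C\delta$ modulo $2\pi$.

*Proof.* With $u=e^{i(x-x')}$, we have $|u^n\hat m(n)-\hat m'(n)|\le\delta$ for $1\le n<N$. By Parseval's identity, some $n$ has $|\hat m(n)|\ge1$. Conjugating the inequality for $N-n$ gives $|u^{n-N}\hat m(n)-\hat m'(n)|\le\delta$.

Hence $|u^N-1|\le2\delta$, and $u$ is within $C\delta/|\hat m(n)|$ of some $\zeta^r$, since in fact $|u^N-1|\,|\hat m(n)|\le2\delta$. Choosing $n$ to maximize $|\hat m(n)|$, we obtain $|S^rm-m'|\le C\delta$. Both vectors are integral, so they agree when $\delta$ is small. ∎

*Verification of (H1).* Let $K$ be a ball. Since $\gamma'$ is affine in $c$, $F_B/U$ is a finite combination, with coefficients bounded on $K$, of integrals

$$I=\int b(x)B_j(U\gamma(x))\,dx,$$

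where $b$ is bounded and independent of $c$. Choose an integrable $\chi\ge0$ with $\chi\ge1$ on $K$ and with Fourier transform supported in the ball of radius $\delta_0$. Then

$$\int\chi|I|^2dc\le C\sum_{m,m'}|\hat B(m)||\hat B(m')|\ \operatorname{meas}\{(x,x'):|\ell_{m,x}-\ell_{m',x'}|\le\delta_0/U\}.$$

By Lemma 4, each $m$ has at most $N$ partners $m'$, and each measure is $O(1/U)$. The sum is at most $CU^{-1}\sum|\hat B(m)|^2$, which gives (H1).

*Verification of (H2).* The gradients in $c$ of $\phi_m'(x)$ and $\phi_m''(x)$ are orthogonal and have length at least one. At fixed $x$, both functions are therefore $O(\delta)$ only on a subset of $K$ of measure $O(\delta^2)$. Using a grid of $O(|m|/\delta)$ points $x$, we get

$$\operatorname{meas}\Big\{c\in K:\min_x\big(|\phi_m'|+|\phi_m''|\big)<\delta\Big\}\le C|m|\delta .$$

In particular the minimum is almost surely positive. For $\delta=|m|^{-N-1}$ the bound is summable over $\Lambda$, and the Borel–Cantelli lemma gives the first half of (H2).

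Next fix a large $L$, and consider the $c\in K$ for which $|\phi_m'|+|\phi_m''|\ge L^{-N-1}$ for all $|m|\le L$. Cover this set by cubes from a grid of side $L^{-C_1}$. If $C_1$ is large, the critical points are smooth functions of $c$ on each cube. Their number, their derivatives and their inverse separations are bounded by a power of $L$ that does not depend on $C_1$.

Because $\phi_m'=0$ at a critical point, the differential of a critical value is $\operatorname{Re}(\ell_{m,x}\cdot dc)$. For two inequivalent pairs, Lemma 4 shows that the difference of the critical values has a gradient of length at least $L^{-C_2}$, with $C_2$ independent of $C_1$. For large $C_1$, this gradient varies by less than $\frac12L^{-C_2}$ on a cube.

The difference is then smaller than $L^{-C_3}$ on a fraction $O(L^{C_1+C_2-C_3})$ of the cube. For large $C_3$ this is summable over all pairs and all $L$. The Borel–Cantelli lemma completes (H2). It also shows that, almost surely, *inequivalent pairs have different frequencies*.

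*The series does not vanish.* Lemma 3 now gives almost periodicity. Since $\ell_{m,x}\ne0$, almost surely no critical value is zero, and so the mean is zero. Each frequency comes from exactly $N$ equal terms. Parseval's identity gives

$$\sigma^2=\frac N{2\pi}\sum_{m\in\Lambda}\ \sum_{\phi_m'(x)=0}\frac{|\hat A(m)\cdot\gamma'(x)|^2}{|\phi_m''(x)|}.\tag{10}$$

As a distribution, $d\alpha$ has Fourier coefficients $i\,m\wedge\hat A(m)$. By Lemma 1, one of them is nonzero. For that $m$, the real or the imaginary part $\eta$ of $\hat A(m)$ is a zero-sum vector that is not a multiple of $m$.

For every $x$, the affine map $c\mapsto(m\cdot\gamma'(x),\ \eta\cdot\gamma'(x))$ has rank two. Its zeros have codimension two in $(c,x)$, so they project to a null set of $c$. For all other $c$, every critical point of $\phi_m$ contributes a positive term to Eq. (10). Hence $\sigma>0$, and Theorem 1 is proved. ∎

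### C. Current reversals

**Corollary.** Suppose $V$ obeys the square-root law.

1. If $U$ is uniform on $[0,T]$, then $F(U)/\sqrt U$ has a limiting distribution as $T\to\infty$, with mean zero and variance $\sigma^2$.
2. For some $\epsilon>0$, each of $F>\epsilon\sqrt U$ and $F<-\epsilon\sqrt U$ holds on a set of positive lower density.
3. For some $\epsilon>0$ and all large $T$, $F$ changes sign at least $\epsilon T$ times in $[0,T]$.

*Proof.* Finite exponential sums have limiting distributions, by the Kronecker–Weyl theorem. Approximation in mean square transfers this, together with the first two moments, to $f=F/\sqrt U$. This proves 1, and 2 follows.

For 3, divide the axis into intervals of length $H$. A finite exponential sum without constant term has average $O(1/H)$ on each of them. By approximation, the mean modulus of the interval averages of $f$ tends to zero as $H\to\infty$. The mean of $|f|$, however, is positive.

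On an interval where $f$ keeps its sign, the average of $|f|$ equals the modulus of the average. For large $H$, a fixed fraction of $\int|f|$ must therefore come from intervals on which $f$ takes both signs. Since $\|f\|<\infty$, the Cauchy–Schwarz inequality shows that these intervals have positive lower density. ∎

## V. Resonance at $\hbar=\pi/2$

Here $N=4$, $w=e^{i\pi/4}$ and $g=1/(2w)$. The potentials

$$V=c_1\sin x+c_2\sin2x,\qquad c_1>0,\quad c_2\in\mathbb R,$$

form a null set in the family (1) and need a separate argument. The square-root law is invariant under rescaling of $V$, so it suffices to prove it for almost every $(c_1,c_2)$.

Write $\hat m(1)=\rho e^{i\delta}\in\mathbb Z[i]$ and $\hat m(2)=\nu\in\mathbb Z$. These two numbers determine $m$, and

$$\phi_m(x)=c_1\rho\sin(x+\delta)+c_2\nu\sin2x .$$

### A. Verification of (H1)

Let $K$ be a rectangle on which $c_1$ is bounded away from zero. We must bound $I=\int b(x)B(U\gamma(x))\,dx$ for scalar $B$ and $b=e^{inx}$, $|n|\le2$. Grouping the modes by $\nu$ gives

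$$B(U\gamma(x))=\sum_\nu B_\nu(Uc_1e^{ix})\,e^{i\nu Uc_2\sin2x}.$$

Each $B_\nu$ is a doubly $2\pi$-periodic function on the complex plane. Let $b_\nu$ be its root mean square. Covering a sector by unit squares shows that, for any arc $J$ of length at least $1/U$,

$$\int dc_1\int_J|B_\nu(Uc_1e^{ix})|^2dx\le C|J|\,b_\nu^2 .\tag{11}$$

Let $E=\{x:|\cos2x|<U^{-1/2}\}$. We split $I$ into three parts.

*The part $\nu\ne0$, $x\in E$.* Here $|\sin2x|\ge2^{-1/2}$. The integral over $c_2$ of the squared sum is therefore at most $C\sum|B_\nu|^2$. By the Cauchy–Schwarz inequality and Eq. (11), this part has squared $L^2(K)$ norm at most $C|E|^2\sum b_\nu^2\le CU^{-1}\sum b_\nu^2$.

*The part $\nu\neq0$, $x\notin E$.* On each remaining arc, use $\sin2x$ as the integration variable and apply Plancherel's theorem in $c_2$. The term $\nu$ has squared norm at most

$$\frac C{|\nu|U}\int dc_1\int_{E^c}\frac{|B_\nu(Uc_1e^{ix})|^2}{|\cos2x|}\,dx\le\frac{C\log U}{|\nu|U}\,b_\nu^2 .$$

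The last step uses Eq. (11) on dyadic arcs. These norms can be added, since $\sum_{\nu\ne0}|\nu|^{-1/2}b_\nu\le C\|B\|_*$.

*The part $\nu=0$.* If $c_1$ is allowed to be complex, the modulus of this part depends only on $|c_1|$. We may thus integrate over an annulus, with a weight $\chi$ as in Sec. IV B. Only pairs with $|\hat m(1)e^{ix}-\hat m'(1)e^{ix'}|\le1/U$ survive. Each $m$ has $O(\rho)$ partners, and each partner occurs on a set of $(x,x')$ of measure $O(1/(\rho U))$. The squared norm is at most $CU^{-1}b_0^2$.

Together these bounds give (H1).

### B. Verification of (H2)

Scale to $c=(1,a)$. Let $P\ne0$ be a polynomial over $\mathbb Z[i]$ of degree at most $D$. For $\epsilon<1$, the inequality $|P(a)|<\epsilon$ puts $a$ within $\epsilon^{1/D}$ of a root. There are polynomially many such $P$ with coefficients bounded by $H\ge2$. By the Borel–Cantelli lemma, almost every $a$ satisfies $|P(a)|\ge H^{-C}$ for all of them, with $C=C(a,D)$.

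Fix such an $a$. Consider the numbers $y$ that solve $Q(y,a)=0$ for a nonzero polynomial $Q$ over $\mathbb Z[i]$ of bounded degree, with coefficients at most $L^C$. The nonzero coefficients of $Q(\cdot,a)$ lie between $L^{-C}$ and $L^C$ in modulus. Hence $y=0$ or $|y|\ge L^{-C}$. By taking resultants, a bounded number of sums, products and quotients of such numbers is again of this type.

The values of $e^{ix}$ at the critical points of $\phi_m$ are of this type. The same holds for $\phi_m'^2+\phi_m''^2$, unless it is constant, in which case we evaluate it at $x=0$. Therefore differences of critical values, and $\min_x(\phi_m'^2+\phi_m''^2)$, are zero or at least $L^{-C}$ in modulus.

The minimum is positive if $\nu=0$. If $\nu\ne0$, it can vanish at a zero of $\cos2x$ only for finitely many $a$. It can vanish elsewhere only when $a$ is a critical value of $-\rho\cos(x+\delta)/(2\nu\cos2x)$. These values form a null set, and (H2) follows.

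### C. Absence of cancellation

The potential is odd, which makes more frequencies coincide. Let $R$ be the reflection $j\mapsto-j$. Then $\gamma(-x)=-R\gamma(x)$. Substituting $x\to-x$ in Eq. (2) shows that $A$ can be replaced by

$$A^+(\theta)=\tfrac12\big[A(\theta)+A(-\theta)\big].$$

Lemma 3 applies equally to $A^+$, so $F/\sqrt U$ is almost periodic. The coefficients $\hat A^+(m)$ are real and even in $m$. By Eq. (3), the pairs $(m,x)$ and $(-Rm,-x)$ now give equal terms in Eq. (8). We add this operation to the definition of equivalence.

*Choice of a mode.* By complex conjugation, $A(-\theta)$ is the function $A$ belonging to the matrix $\bar G$. By Eq. (6), the function $\mathcal C$ built from $A^+$ has the $t_1t_2$ coefficient

$$\tfrac i4\operatorname{Re}\big[2w\Gamma(w)\big]=2i .$$

It follows that some $m$ has $\rho\nu\neq0$ and $m\wedge\hat A^+(m)\neq0$. Otherwise the constant-coefficient differential operator with symbol $\nu\rho^2$ would annihilate every $\partial_jA^+_l-\partial_lA^+_j$. By rationality it would then annihilate $\mathcal C$. But it acts diagonally on monomials, and it multiplies $t_1t_2=e^{i(\theta_0-\theta_1)}$ by $4$.

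Fix this $m$, put $\eta=\hat A^+(m)$, and let $x(c)$ be a local analytic branch of critical points of $\phi_m$. We show that its amplitude $\eta\cdot\gamma'(x)$ is not identically zero, and that only equivalent pairs share its frequency.

By analyticity, outside a null set of $c$, a pair $(m',x')$ with the same frequency has it throughout a neighborhood. Differentiating in $c$ then gives

$$\rho\sin(x+\delta)=\rho'\sin(x'+\delta'),\qquad \nu\sin2x=\nu'\sin2x' .\tag{12}$$

*Case 1: $x(c)$ is not constant.* In terms of $s=\rho\sin(x+\delta)$,

$$\nu\sin2x=\pm2\nu\cos2\delta\ \frac s\rho\sqrt{1-\frac{s^2}{\rho^2}}-\nu\sin2\delta\Big(1-\frac{2s^2}{\rho^2}\Big).$$

This function of $s$ determines $\rho$, through its branch points if $\cos2\delta\ne0$ and through its zeros otherwise. So $\rho'=\rho$, and the first equation in (12) gives $x'=\pm x+\text{const}$. The second forces the constant to be a multiple of $\pi/2$. Since the two harmonics of $\phi_m$ determine $m$, the pairs are equivalent.

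If the amplitude vanished identically, then $(\nu\eta-\hat\eta(2)m)\cdot\gamma'(x)$ would vanish along the branch. This expression has no second harmonic and $x$ varies, so its first harmonic would vanish too. Then $\eta$ would be a multiple of $m$, contrary to the choice of $m$.

*Case 2: $x(c)$ is constant.* Then $\cos(x+\delta)=\cos2x=0$, and

$$\phi_m(x+y)=c_1\rho\sin(x+\delta)\cos y+c_2\nu\sin2x\cos2y .\tag{13}$$

By Eq. (12), $x'$ is also constant and $\nu'\ne0$. Hence $\cos2x'=0$ and $\phi_{m'}(x'+y)=\phi_m(x+y)$. As $x-x'$ is a multiple of $\pi/2$, the pairs are equivalent.

After a shift, take $x=-\pi/4$. The condition $\cos(x+\delta)=0$ then reads $m_0+m_1=m_2+m_3=0$. The reflection $j\mapsto1-j$ thus sends $m$ to $-m$, and so it fixes $\eta$. Hence $\eta$ is a nonzero multiple of $(1,1,-1,-1)$. The amplitude is the same multiple of $2\sqrt2\,c_1\neq0$.

In both cases, for almost every $c$, one Fourier coefficient of $F/\sqrt U$ is a positive integer times a nonzero term. Therefore $\sigma>0$.

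Finally, suppose a critical value of some $\phi_m$ vanished on an open set of $c$. Both left sides of Eq. (12) would vanish and the critical point would be constant. Equation (13) would then give $\phi_m\equiv0$, which is impossible for $m\in\Lambda$. So for almost every $c$ there is no zero frequency, and the mean is zero. This proves Theorem 2. ∎

For $c=(1,a)$, the modes $m=(n_1,n_2,-n_1,-n_2)$ have the frequencies $\pm2\sqrt{n_1^2+n_2^2}$, independent of $a$. The lowest of these has period $\pi$ in $U$, which is the approximate period seen in Ref. [5]. We have not proved that this term dominates.

## VI. Conclusions

A homogeneous wavepacket can be accelerated at $\hbar=4\pi p/q$ if and only if $q\notin\{1,2,4\}$. The half-integer resonances are thus not special in this respect. What matters is whether the form $\alpha$ is closed, and Eq. (6) shows that it is not closed once $N\ge3$.

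For a typical potential, the force has root-mean-square size proportional to $\sqrt U$ and reverses at a positive rate as $U$ increases. Its frequencies are critical values of integer combinations of translates of the potential. The Floquet states, including their level crossings, set only the amplitudes.

The law is proved in mean square and for almost every potential in the stated families. It gives no error bound at an individual $U$, and it does not decide a prescribed value such as $a=0.3$. Potentials restricted to two harmonics are covered at $q=3$ by Theorem 1 and at $\hbar=\pi/2$ by Theorem 2. Whether they obey the law at every higher resonance remains open.

## References

[1] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[2] F. M. Izrailev and D. L. Shepelyanskii, Theor. Math. Phys. **43**, 553 (1980).

[3] I. Guarneri, *On the spectrum of the resonant quantum kicked rotor*, arXiv:0902.3896 (2009).

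[4] E. Lundh and M. Wallin, Phys. Rev. Lett. **94**, 110603 (2005).

[5] E. Lundh, *Directed transport and Floquet analysis for a periodically kicked wavepacket at a quantum resonance*, arXiv:nlin/0602020 (2006).

[6] D. Poletti, G. G. Carlo and B. Li, Phys. Rev. E **75**, 011102 (2007).

[7] A. Kenfack, J. Gong and A. K. Pattanayak, Phys. Rev. Lett. **100**, 044104 (2008).

[8] D. G. Kendall, Quart. J. Math. Oxford **19**, 1 (1948).

[9] D. R. Heath-Brown, Acta Arith. **60**, 389 (1992).

[10] P. M. Bleher, Duke Math. J. **67**, 461 (1992).

[11] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Sec. 7.7.
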